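\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NE}{\overline{\textup{NE}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Unimodular foliations on singular weak Fano varieties}
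\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37F75, 14E30, 14J45}

\begin{abstract}
We prove that a weakly regular foliation on a weak Fano variety with klt singularities is induced by a morphism. More generally, this holds for every log canonical foliation that is unimodular, for instance locally defined by a closed form.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Our starting point is the following conjecture, recorded in \cite{Dru17}.

\begin{conj}[F. Touzet]\label{conj:touzet}
The leaves of a regular foliation on a rationally connected complex projective manifold are algebraic.
\end{conj}

It is known for surfaces (\cite{Bru97}), and in codimension one on threefolds with nef anticanonical class (\cite{Fig21}). Druel proved in \cite{Dru17} that a regular foliation on a weak Fano manifold comes from a smooth morphism. Two recent results allow singularities in special situations. Druel, Pereira, Pym and Touzet treat codimension one foliations on weak Fano manifolds whose singular set has codimension at least three (\cite[Theorem 1.4]{DPPT26}). H\"oring proves that global direct summands of the tangent sheaf of a $\Q$-factorial variety of Fano type have algebraic leaves (\cite[Theorem 1.1]{Hor26}).

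We extend Druel's theorem, in every rank, to singular varieties and singular foliations. Call a foliation $\sF$ with normal sheaf $\sN$ \emph{unimodular} if $\det(\sN)$ is $\Q$-Cartier and the local, possibly multivalued, generators $\omega$ of $\det(\sN^*)$ satisfy $d\omega=\theta\wedge\omega$ for some $1$-form $\theta$ without poles (see Definition \ref{defn:unimodular}). This is a local condition, which is automatic wherever $X$ is smooth and $\sF$ is regular.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a complex projective klt pair with $-(K_X+\Delta)$ nef and big, and let $\sF$ be a unimodular foliation of codimension $q$ on $X$, with $0<q<\dim X$. If $q\ge 2$, suppose that $(\sF,\Delta)$ is log canonical. Then $\det(\sN)$ is semi-ample, and $\sF$ is induced by the associated morphism $\phi\colon X\to Y$. The general fiber of $\phi$ is rationally connected.
\end{thm}

On a singular variety, the natural substitute for regularity is \emph{weak regularity} (\cite[Section 5]{Dru21}): $\sF$ is locally a direct summand of $T_X$. Regular foliations on orbifolds are examples. For such foliations no further hypothesis is needed.

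\begin{cor}\label{cor:weakly_regular}
Let $X$ be a complex projective variety with klt singularities and $-K_X$ nef and big. Every weakly regular foliation on $X$ is induced by a morphism $X\to Y$ with rationally connected general fiber.
\end{cor}

\begin{rem}
If $X$ is smooth and $\sF$ is regular, a compact rationally connected leaf forces $\sF$ to come from a smooth morphism (\cite[Corollary 2.11]{Hor07}), so we recover the main theorem of \cite{Dru17}. Theorem \ref{thm:main} also contains the existence of the fibration in \cite[Theorem 1.4]{DPPT26}, and it applies to foliations which are singular in codimension two (see Example \ref{exmp:unimodular}).
\end{rem}

\begin{rem}
Three of the hypotheses of Theorem \ref{thm:main} are sharp.
\begin{enumerate}
\item Unimodularity follows from the conclusion (Remark \ref{rem:converse}). Without it, even algebraicity fails: a general diagonal vector field on $\mathbb{P}^n$, $n\ge2$, defines a log canonical foliation with transcendental leaves.
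\item One cannot allow $X$ to be log canonical. The projective cone over a polarized abelian surface $A$ is a log canonical Fano variety. A general holomorphic $1$-form on $A$ defines on it a unimodular codimension one foliation with transcendental leaves.
\item One cannot replace bigness with rational connectedness. Let $\zeta=e^{2i\pi/3}$ act by scalar multiplication on $(\mathbb{C}/\mathbb{Z}[\zeta])^2$. The quotient is a rational klt surface with torsion canonical class, and every linear foliation descends to a weakly regular foliation.
\end{enumerate}
The last example shows that Conjecture \ref{conj:touzet} has no direct analogue for klt varieties. We do not settle the conjecture itself, nor whether log canonicity of $(\sF,\Delta)$ is needed for algebraicity (Question \ref{question}).
\end{rem}

We follow the plan of \cite{Dru17}, and the main point is to prove that $\det(\sN)$ is nef. Druel deforms rational curves along the leaves, which uses the smoothness of both $X$ and $\sF$. We use instead the following result, which does not require unimodularity.

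\begin{prop}\label{prop:rays}
Let $X$ be a $\Q$-factorial projective variety of Fano type, and let $(\sF,\Delta)$ be a log canonical foliated pair on $X$, with $\sF\neq 0$. Let $R\subset\NE(X)$ be an extremal ray with $(K_\sF+\Delta)\cdot R<0$. Then there exist a resolution $\mu\colon\widetilde X\to X$ and a rational curve $C\subset\widetilde X$ tangent to $\mu^{-1}\sF$ such that $\mu_*C$ spans $R$.
\end{prop}

Cone theorems of this kind are known in rank one (\cite{BM16}), for codimension one foliations on threefolds (\cite{Spi20}), and for algebraically integrable foliations (\cite{ACSS21}). Like the last two, our proof goes through adjunction. We apply it to a suitable divisor on the graph of the flip of $R$, so that no reduction of singularities of $\sF$ is needed.

For a unimodular foliation, Bott's argument shows that $\det(\sN)$ has degree zero on curves tangent to $\sF$. Nefness follows, and the base-point-free theorem gives $\phi$. Bott's argument also yields $\dim Y\le q$. Finally, the fibers of $\phi$ are tangent to $\sF$ because their quasi-\'etale covers carry no differential forms.

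\section{Recollection: Foliations on singular varieties}

We work over $\mathbb{C}$ and use the terminology of \cite{KM98}. Boundaries are effective $\Q$-divisors, and $\Omega_X^{[p]}:=(\Omega_X^p)^{**}$.

\subsection{Foliations and their singularities}

\begin{defn}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\sF\subseteq T_X$ stable under the Lie bracket. We write $r$ for its rank and $q=\dim X-r$ for its codimension. The set $X^\circ$ of smooth points where $\sF$ is a subbundle has complement of codimension at least two. A subvariety is \emph{tangent} to $\sF$ if it meets $X^\circ$ and its general tangent space lies in $\sF$. A prime divisor $E$ is \emph{invariant} if its general tangent space contains $\sF$. We set $\epsilon(E)=0$ in this case, and $\epsilon(E)=1$ otherwise.
\end{defn}

\begin{say}\label{notation}
Set $\sN=(T_X/\sF)^{**}$, so that $\sN^*\subseteq\Omega_X^{[1]}$ is the annihilator of $\sF$. Pick nonzero rational sections $v$ of $\wedge^r\sF$ and $\omega$ of $\wedge^q\sN^*$. Taking divisors of zeros and poles on $X^\circ$, we set
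$$K_\sF=-\dv(v)\quad\text{and}\quad L=-\dv(\omega).$$
Then $\det(\sN)\cong\sO_X(L)$ and $L\sim K_\sF-K_X$. A reflexive $1$-form $\eta$ lies in $\sN^*$ if and only if $\eta\wedge\omega=0$.
\end{say}

\begin{defn}
A \emph{foliated pair} $(\sF,\Delta)$ consists of a foliation and a boundary with $K_\sF+\Delta$ $\Q$-Cartier. Given a projective birational morphism $p\colon W\to X$ with $W$ normal, use the same $v$ to write
$$K_{p^{-1}\sF}=p^*(K_\sF+\Delta)+\sum_E a(E)E,$$
where $E$ runs over all prime divisors on $W$. The pair is \emph{log canonical} if $a(E)+\epsilon(E)\ge0$ for all $W$ and $E$.
\end{defn}

\begin{say}[Results from birational geometry]\label{facts}
A \emph{weak log Fano pair} is a projective klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef and big. A variety is \emph{of Fano type} if it underlies such a pair. Besides the base-point-free and Kawamata--Viehweg vanishing theorems, we use the following results.
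\begin{enumerate}
\item If $(X,\Delta)$ is klt, sections of $\Omega_X^{[p]}$ pull back to regular forms on any resolution (\cite[Theorem 1.4]{GKKP11}).
\item If $(X,\Delta)$ is weak log Fano, then $X$ is rationally connected (\cite{Zha06}), and hence $H^0(X,\Omega_X^{[p]})=0$ for $p\ge1$ (\cite[Theorem 5.1]{GKKP11}).
\item A $\Q$-factorial variety of Fano type is a Mori dream space. In particular, its Mori cone is polyhedral, all extremal rays can be contracted, and the small contractions can be flipped. Any variety $X$ of Fano type has a small $\Q$-factorialization. By running a minimal model program over $X$, we can choose it so that the strict transform of a given Weil divisor is nef over $X$ (\cite[Corollaries 1.3.2 and 1.4.3]{BCHM10}).
\item Let $\alpha$ be a movable curve class on a projective manifold. A nonzero foliation $\sH$ with $\mu_{\alpha,\min}(\sH)>0$ has algebraic leaves, and the closure of a general leaf is rationally connected (\cite[Theorem 1.1]{CP19}).
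\end{enumerate}
\end{say}

\subsection{Unimodular foliations}

\begin{defn}\label{defn:unimodular}
In the notation of \ref{notation}, we say that $\sF$ is \emph{unimodular} if every point of $X$ has a neighborhood $U$ with an integer $m\ge1$, a rational function $g$ and a form $\theta\in H^0(U,\Omega_X^{[1]})$ such that $mL_{|U}=\dv(g)$ and
\begin{equation}\label{eq:unimodular}
d\omega+\frac1m\frac{dg}{g}\wedge\omega=\theta\wedge\omega.
\end{equation}
Equivalently, the multivalued generator $\omega_U=g^{1/m}\omega$ of $\det(\sN^*)$ satisfies $d\omega_U=\theta\wedge\omega_U$.
\end{defn}

The word is borrowed from Poisson geometry. Other choices of $\omega$, $m$ and $g$ multiply $\omega_U$ by a root of a unit, which does not affect the condition. Equation \eqref{eq:unimodular} says that a given section lies in the image of a morphism of coherent sheaves, so it may be solved in the Euclidean topology.

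\begin{exmp}\label{exmp:unimodular}
A foliation locally defined by a closed $q$-form without zeros in codimension one is unimodular. So is a codimension one foliation on a manifold whose singular set has codimension at least three, by the division lemma of \cite{Sai76}.

Consider a foliation by curves on a manifold, with local generator $\xi$. It is unimodular exactly when the divergence of $\xi$ lies in the ideal generated by the coefficients of $\xi$. It is log canonical if the linear parts of $\xi$ at its zeros are not nilpotent (\cite[Fact I.ii.4]{MP13}). Both conditions hold for the conic bundle on a general Fano threefold of bidegree $(1,2)$ in $\mathbb{P}^2\times\mathbb{P}^2$, where the foliation is singular along a curve.
\end{exmp}

The second half of the next proof follows \cite[Section 5]{Dru21}.

\begin{lemma}\label{lemma:weakly_regular}
Let $X$ be a variety with klt singularities, and let $\sF$ be a weakly regular foliation with $K_\sF$ $\Q$-Cartier. Then $\sF$ is unimodular and log canonical.
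\end{lemma}

\begin{proof}
Shrinking $X$, we may assume that there is a projection $\pi\colon T_X\to\sF$, that $mL=\dv(g)$, and that $mK_\sF=\dv(h)$. By Frobenius' theorem, \eqref{eq:unimodular} has local solutions on $X^\circ$. They are unique modulo $\sN^*$, so they define a section of $\sF^*$ over $X^\circ$. Composing it with $\pi$ gives a solution $\theta\in H^0(X^\circ,\Omega^1_X)=H^0(X,\Omega_X^{[1]})$.

Let $X'$ be the normalization of $X$ in $\mathbb{C}(X)(h^{1/m})$. The cover $X'\to X$ is \'etale in codimension one, so $X'$ is klt. The polyvector field $v'=h^{1/m}v$ generates the determinant of the induced foliation. Thus $\wedge^r\pi$ gives a reflexive $r$-form $\beta$ on $X'$ with $\beta(v')=1$.

Let $E$ be a prime divisor on a birational model $p\colon W\to X$, with local equation $y$ at its generic point. Let $v_E$ be $y^{\epsilon(E)}$ times a local generator of $\det(p^{-1}\sF)$. Then $v_E$ is a wedge product of vector fields tangent to $E$, and up to a unit
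$$v_E^{\otimes m}=y^{m(a(E)+\epsilon(E))}\,h\,v^{\otimes m}.$$
Take a divisor $E'$ over $E$ on a resolution of $X'$, with ramification index $e$. Vector fields tangent to $E$ lift to regular vector fields at the generic point of $E'$, and $\beta$ is regular there by \ref{facts}(1). So $\beta(v_E)$ is regular along $E'$. Its order is $e(a(E)+\epsilon(E))$, which is therefore nonnegative.
\end{proof}

Unimodularity is what Bott's argument (\cite{Bot70}) requires.

\begin{lemma}\label{lemma:bott}
Let $(X,\Delta)$ be a projective klt pair, let $\sF$ be a unimodular foliation of codimension $q<\dim X$, and let $\mu\colon\widetilde X\to X$ be a projective resolution.
\begin{enumerate}
\item The class $c_1(\mu^*L)$ lies in the image of the pull-back map $H^1(X,\sN^*)\to H^1(\widetilde X,\Omega^1_{\widetilde X})$.
\item We have $c_1(\mu^*L)^{q+1}=0$.
\item If $C\subset\widetilde X$ is a curve tangent to $\mu^{-1}\sF$, then $\mu^*L\cdot C=0$.
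\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) exists by \ref{facts}(1). Cover $X$ with finitely many open sets $U_i$ with data $(m,g_i,\theta_i)$ as in Definition \ref{defn:unimodular}, and set
$$\eta_{ij}=\frac1m\,d\log(g_i/g_j)-\theta_i+\theta_j.$$
By \eqref{eq:unimodular}, $\eta_{ij}\wedge\omega=0$, so $(\eta_{ij})$ is a cocycle with values in $\sN^*$. The forms $\mu^*\theta_i$ are regular. Hence $(\mu^*\eta_{ij})$ is cohomologous to $\frac1m\,d\log\mu^*(g_i/g_j)$, which represents a nonzero constant multiple of $c_1(\mu^*L)$. This gives (1).

The forms $\mu^*\eta_{ij}$ annihilate $\mu^{-1}\sF$. The wedge product of any $q+1$ of them is therefore zero, and so is their pull-back to the normalization of $C$. This gives (2) and (3).
\end{proof}

\section{Rational curves along a foliation}

This section is devoted to Proposition \ref{prop:rays}. We need an adjunction formula on a variety whose singularities are uncontrolled, and on which the canonical divisor of the foliation need not be $\Q$-Cartier. We refer to \cite{CS23} for foliated adjunction in general, and give a direct proof of the form we need, using Wronskians along the leaves.

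\begin{lemma}\label{lemma:wronskian}
Let $W$ be a normal affine variety, let $\sG$ be a foliation of rank $k\ge0$ on $W$, and let $E\subset W$ be an invariant prime divisor. Denote by $\sH$ the induced foliation of rank $k$ on the normalization $S$ of $E$. Let $\sigma$ be a rational section of $(\det\sG)^{\otimes m}$, $m\ge 1$, which is regular in codimension one and does not vanish along $E$. Then the rational section $\sigma_{|S}$ of $(\det\sH)^{\otimes m}$ is regular in codimension one on $S$.
\end{lemma}

\begin{proof}
If $k=0$, then $\sigma$ is a regular function. Suppose that $k\ge1$, and let $P\subset S$ be a prime divisor. At the generic point of $P$, $\sH$ is a subbundle of $T_S$. So we can find $z_1,\ldots,z_k\in\sO(S)$ and a basis $\partial_1,\ldots,\partial_k$ of $\sH$ at this point with $\partial_i z_j=\delta_{ij}$. Write $\sigma_{|S}=u\,(\partial_1\wedge\cdots\wedge\partial_k)^{\otimes m}$. We must show that $\ord_P(u)\ge0$.

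Fix a nonzero $c\in\sO(E)$ with $c\,\sO(S)\subseteq\sO(E)$. Let $N\ge1$, and let $\alpha,\beta$ range over the multi-indices in $\mathbb{N}^k$ of length at most $N$. Denote their number by $\rho$, and set
$$e=\frac1k\sum_\alpha|\alpha|=\frac{N\rho}{k+1}.$$
Choose $f_\beta\in\sO(W)$ with ${f_\beta}_{|E}=cz^\beta$. Given a local basis $\xi_1,\ldots,\xi_k$ of $\sG$ on $W^\circ$, write $\sigma=b\,(\xi_1\wedge\cdots\wedge\xi_k)^{\otimes m}$ and $\xi^\alpha=\xi_1^{\alpha_1}\cdots\xi_k^{\alpha_k}$, and consider the regular function
$$\Phi=b^{\,e}\,\det\big(\xi^\alpha f_\beta\big)^m.$$

Since $\sG$ is involutive, the $\xi^\alpha$ form a basis of the left $\sO_W$-module of differential operators of order at most $N$ along $\sG$. This module has graded pieces $\textup{Sym}^j\sG$, $0\le j\le N$, and determinant $(\det\sG)^{\otimes e}$. A change of basis of $\sG$ with determinant $\delta$ thus multiplies $\det(\xi^\alpha f_\beta)$ by $\delta^e$, and $b$ by $\delta^{-m}$. Hence $\Phi$ is well defined on $W^\circ$, and it extends to $W$ by normality.

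The $\xi_i$ are tangent to $E$, so the same invariance lets us compute $\Phi_{|S}$ in the basis $\partial_1,\ldots,\partial_k$. By the Leibniz rule, the matrix $(\partial^\alpha(cz^\beta))$ is the product of a triangular matrix with diagonal entries $c$ and of the triangular matrix $(\partial^\alpha z^\beta)$. Therefore
$$\Phi_{|S}=u^{e}\,c^{m\rho}\,\Big(\prod_\beta\beta!\Big)^m.$$
This function is regular on $S$, and hence $\ord_P(u)\ge-\frac{m(k+1)}{N}\ord_P(c)$. Now let $N$ go to infinity.
\end{proof}

\begin{lemma}\label{lemma:adjunction}
Let $\sG$ be a foliation of rank $r\ge1$ on a normal variety $W$. Let $G$ be an effective $\Q$-Cartier $\Q$-divisor with irreducible components $E_1,\ldots,E_s$, and let $B$ be an effective $\Q$-divisor whose support does not contain $E_1$. Suppose that
$$M:=K_\sG+\sum_i\epsilon(E_i)E_i+B$$
is $\Q$-Cartier. Let $S$ be the normalization of $E_1$, and let $\sH$ be the foliation on $S$ given generically by $\sG\cap T_{E_1}$. Then $M_{|S}\sim_\Q K_\sH+B_S$ for some $B_S\ge0$.
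\end{lemma}

\begin{proof}
Choose $m\ge1$ with $mM$ Cartier. Over $W^\circ$, the line bundle $(\det\sG)^{\otimes m}\otimes\sO_W(mM)$ has a section $\sigma$ with divisor $m(\sum\epsilon(E_i)E_i+B)$. It suffices to produce a nonzero rational section of $(\det\sH)^{\otimes m}\otimes\sO_W(mM)_{|S}$ which is regular in codimension one. If $E_1$ is invariant, then $\sigma_{|S}$ is such a section, by Lemma \ref{lemma:wronskian} applied on affine open sets where $mM$ is trivial.

Suppose that $E_1$ is not invariant, and fix a positive Cartier multiple of $G$. On a small affine open set meeting $E_1$, let $x$ be an equation of this multiple. Then $\sG_x:=\sG\cap\ker(dx)$ is a foliation of rank $r-1$, which leaves $E_1$ invariant and induces $\sH$ on it. Contracting each factor of $\sigma$ with $dx/x$ gives a rational section $\sigma_x$ of $(\det\sG_x)^{\otimes m}\otimes\sO_W(mM)$.

This section is regular in codimension one. Indeed, $x$ is a unit outside the $E_i$. If $E_i$ is invariant, then $\xi(x)/x$ is regular along $E_i$ for every local section $\xi$ of $\sG$. Otherwise, $\sigma$ vanishes to order at least $m$ along $E_i$, which cancels the poles.

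At the generic point of $E_1$, choose an equation $y$ of $E_1$ and a basis $\xi_1,\ldots,\xi_r$ of $\sG$ with $\xi_1y=1$ and $\xi_jy=0$ for $j\ge2$. Up to units, $\sigma=(y\,\xi_1\wedge\cdots\wedge\xi_r)^{\otimes m}$ and $x=y^\ell$ with $\ell\ge1$. The contraction of $y\,\xi_1\wedge\cdots\wedge\xi_r$ with $dx/x$ equals $\ell\,\xi_2\wedge\cdots\wedge\xi_r$ modulo $y$. So ${\sigma_x}_{|S}$ is nonzero and independent of the choice of $x$. It is regular in codimension one by Lemma \ref{lemma:wronskian} applied to $\sG_x$.
\end{proof}

\begin{lemma}\label{lemma:vertical_curves}
Let $\pi\colon S\to T$ be a morphism of projective varieties, with $S$ normal and $d:=\dim\pi(S)<\dim S$. Let $\sH$ be a foliation on $S$, and let $M$ be a $\Q$-Cartier $\Q$-divisor with $M\sim_\Q K_\sH+B_S$ for some $B_S\ge0$. If $-M$ is $\pi$-ample, then a general point of $S$ lies on a rational curve which is tangent to $\sH$ and contracted by $\pi$.
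\end{lemma}

\begin{proof}
We may assume that $T$ is a projective space, with hyperplane class $A$. Let $H$ be ample on $S$, and let $\nu\colon\widetilde S\to S$ be a projective resolution. The class $\gamma=(\pi^*A)^d\cdot H^{\dim S-d-1}$ is represented by a nonzero effective $1$-cycle contracted by $\pi$. Its pull-back $\alpha$ to $\widetilde S$ is a product of nef classes, hence is movable. Set $\widetilde\sH=\nu^{-1}\sH$. The projection formula gives
$$K_{\widetilde\sH}\cdot\alpha=K_\sH\cdot\gamma\le M\cdot\gamma<0.$$
So $\widetilde\sH\neq0$, and its maximal destabilizing subsheaf $\sH_1$ has positive $\alpha$-slope $\lambda$. The map $\wedge^2\sH_1\to\widetilde\sH/\sH_1$ induced by the Lie bracket vanishes, because torsion free quotients of the source have slope at least $2\lambda$ (see \cite[Section 2]{CP19}). Thus $\sH_1$ is a foliation. By \ref{facts}(4), a general point lies on a rational curve tangent to $\sH_1$.

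Finally, $T_T$ embeds in a direct sum of line bundles, and these pull back to line bundles of $\alpha$-degree zero. Hence the map $\sH_1\to(\pi\circ\nu)^*T_T$ is zero, and the leaves of $\sH_1$ are contracted by $\pi\circ\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rays}]
Set $D=K_\sF+\Delta$, and let $\psi\colon X\to Z$ be the contraction of $R$, so that $-D$ is $\psi$-ample. If $\dim Z<\dim X$, Lemma \ref{lemma:vertical_curves} applied to $\psi$ gives a rational curve through a general point of $X$. Its strict transform in any resolution has the required properties.

Suppose that $\psi$ is birational. Let $X^+=Z$ if $\psi$ is divisorial, and let $X^+$ be the $D$-flip otherwise. Denote by $D^+$ the push-forward of $D$ to $X^+$. Let $W$ be the normalization of the graph of $X\dashrightarrow X^+$, with projections $p\colon W\to X$ and $p^+\colon W\to X^+$. The morphism $p$ is finite on the fibers of $p^+$ and maps them into fibers of $\psi$. Hence $-p^*D$ is $p^+$-ample. The divisor
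$$G:=p^*D-(p^+)^*D^+$$
is $p^+$-exceptional and $-G$ is $p^+$-ample. By the negativity lemma (\cite[Lemma 3.39]{KM98}), $G$ is effective, and its support then contains every curve contracted by $p^+$. Since $p^+$ is not an isomorphism, we have $G=\sum_{i=1}^sc_iE_i$ with $s\ge1$ and $c_i>0$, where the $E_i$ are all the $p^+$-exceptional prime divisors. Every $p$-exceptional divisor is among them, because $X\dashrightarrow X^+$ extracts no divisor.

Set $\sG=p^{-1}\sF$ and $A_i=a(E_i)+\epsilon(E_i)$. Then $A_i\ge0$ by log canonicity, and
$$K_\sG+\sum_i\epsilon(E_i)E_i+\Delta_W=p^*D+\sum_iA_iE_i,$$
where $\Delta_W\ge0$ is the strict transform of $\Delta$ with the components $E_i$ removed. Let $t=\max_iA_i/c_i\ge0$, and number the $E_i$ so that $t=A_1/c_1$. Then
$$M:=p^*D+tG=K_\sG+\sum_i\epsilon(E_i)E_i+B,\qquad B:=\Delta_W+\sum_i(tc_i-A_i)E_i.$$
The divisor $B$ is effective and its support does not contain $E_1$. Moreover, $M$ is $\Q$-Cartier and $-M$ is $p^+$-ample.

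By Lemma \ref{lemma:adjunction}, we may apply Lemma \ref{lemma:vertical_curves} to the morphism from the normalization of $E_1$ to $X^+$. We obtain a rational curve $C_W\subseteq E_1$ through a general point of $E_1$, tangent to $\sG$ and contracted by $p^+$. Its image under $p$ is a curve contracted by $\psi$, so it spans $R$. A projective resolution $\widetilde X\to W$ is an isomorphism over the general point of $E_1$, and we take for $C$ the strict transform of $C_W$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the notation of \ref{notation}, and first show that $L$ is nef. For this we may assume that $X$ is $\Q$-factorial, since all the hypotheses pass to a small $\Q$-factorialization. Suppose that $L\cdot R<0$ for some extremal ray $R\subset\NE(X)$. Then
$$(K_\sF+\Delta)\cdot R=L\cdot R+(K_X+\Delta)\cdot R<0.$$
If $q\ge2$, Proposition \ref{prop:rays} and Lemma \ref{lemma:bott}(3) give $L\cdot R=0$, a contradiction.

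If $q=1$, let $\psi\colon X\to Z$ be the contraction of $R$. We have $\sN^*\cong\sO_X(-L)$, and $-L-(K_X+\Delta)$ is $\psi$-ample. The vanishing theorem \cite[Theorem 1-2-5]{KMM87} gives $H^1(\psi^{-1}(V),\sN^*)=0$ for every affine open set $V\subset Z$. By Lemma \ref{lemma:bott}(1), $c_1(\mu^*L)$ then restricts to zero over $V$. So $L$ has degree zero on the curves contracted by $\psi$, again a contradiction. Thus $L$ is nef.

Return to the original $X$. By the base-point-free theorem (\cite[Theorem 3.3]{KM98}), $L\sim_\Q\phi^*A$, where $\phi\colon X\to Y$ is a morphism with connected fibers onto a normal projective variety and $A$ is an ample $\Q$-divisor. Lemma \ref{lemma:bott}(2) shows that $\dim Y\le q$.

Let $F$ be a general fiber of $\phi$. The pair $(F,\Delta_{|F})$ is weak log Fano, so $F$ is rationally connected. The complement of $F^\circ=F\cap X^\circ$ in $F$ has codimension at least two, and $\phi$ is smooth along $F^\circ$. The line bundle $\sO_X(L)_{|F^\circ}$ is torsion, so it becomes trivial on a connected finite \'etale cover of $F^\circ$. This cover extends to a finite cover $F'\to F$ which is \'etale in codimension one, with $F'$ normal. The pull-back of $(F,\Delta_{|F})$ to $F'$ is again weak log Fano (\cite[Proposition 5.20]{KM98}). Applying \ref{facts}(2) to $F'$, we get
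$$H^0\big(F^\circ,\Omega^i_{F^\circ}\otimes\sO_X(L)\big)=0\quad\text{for all }i\ge1.$$

Now $\omega$ defines a nowhere vanishing section of $\Omega_X^q\otimes\sO_X(L)$ along $F^\circ$. The conormal bundle $\sN^*_{F^\circ/X}$ is trivial. So the quotient of ${\Omega_X^q}_{|F^\circ}$ by $\wedge^q\sN^*_{F^\circ/X}$ has a filtration whose graded pieces are direct sums of bundles $\Omega^i_{F^\circ}$ with $i\ge1$. It follows that $\omega_{|F^\circ}$ is a section of $\wedge^q\sN^*_{F^\circ/X}\otimes\sO_X(L)$. Hence $\dim Y\ge q$, and $T_{F^\circ}$ lies in the kernel $\sF$ of $\omega$. We conclude that $\dim Y=q$ and that $\sF$ is the foliation induced by $\phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weakly_regular}]
We may assume that $0<q<\dim X$. By \ref{facts}(3), there is a small $\Q$-factorialization $\nu\colon X'\to X$ such that $-L'$ is $\nu$-nef, where $L'$ is the strict transform of $L$. The variety $X'$ is klt with $-K_{X'}$ nef and big. Since $\nu$ is small, local projections $T_X\to\sF$ lift to $X'$ by reflexivity, and $\nu^{-1}\sF$ is weakly regular. By Lemma \ref{lemma:weakly_regular} and Theorem \ref{thm:main}, $L'$ is semi-ample, and the associated morphism $\phi'\colon X'\to Y$ induces $\nu^{-1}\sF$ and has rationally connected general fiber. Both $L'$ and $-L'$ are $\nu$-nef, so $\phi'$ contracts the fibers of $\nu$. It therefore factors through $X$.
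\end{proof}

\begin{rem}\label{rem:converse}
Conversely, suppose that $\sF$ is induced by a morphism $\phi\colon X\to Y$ with connected fibers onto a normal projective variety, and that $L\sim_\Q\phi^*A$ with $A$ $\Q$-Cartier. Take for $\omega$ the pull-back of a nonzero rational form of top degree on $Y$. Then no component of $L$ dominates $Y$, so $L$ is equal to the pull-back of a $\Q$-Cartier divisor. The functions $g$ in Definition \ref{defn:unimodular} can thus be taken from $Y$, and \eqref{eq:unimodular} holds with $\theta=0$. Hence $\sF$ is unimodular.
\end{rem}

Log canonicity of $(\sF,\Delta)$ was used only to prove that $L$ is nef.

\begin{question}\label{question}
Does every unimodular foliation of codimension at least two on a klt weak Fano variety have algebraic leaves?
\end{question}

\begin{thebibliography}{BCHM10}

\bibitem[ACSS21]{ACSS21} F.~Ambro, P.~Cascini, V.~V.~Shokurov and C.~Spicer, \emph{Positivity of the moduli part}, arXiv:2111.00423.

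\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BM16]{BM16} F.~Bogomolov and M.~McQuillan, \emph{Rational curves on foliated varieties}, Foliation theory in algebraic geometry, Springer, 2016, 21--51.

\bibitem[Bot70]{Bot70} R.~Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 127--131.

\bibitem[Bru97]{Bru97} M.~Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 569--594.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019), 1--49.

\bibitem[CS23]{CS23} P.~Cascini and C.~Spicer, \emph{Foliation adjunction}, arXiv:2309.10697.

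\bibitem[Dru17]{Dru17} S.~Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 207--217.

\bibitem[Dru21]{Dru21} S.~Druel, \emph{Codimension 1 foliations with numerically trivial canonical class on singular spaces}, Duke Math. J. \textbf{170} (2021), 95--203.

\bibitem[DPPT26]{DPPT26} S.~Druel, J.~V.~Pereira, B.~Pym and F.~Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem[Fig21]{Fig21} J.~P.~Figueredo, \emph{Codimension one regular foliations on rationally connected threefolds}, arXiv:2110.09617.

\bibitem[GKKP11]{GKKP11} D.~Greb, S.~Kebekus, S.~J.~Kov\'acs and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011), 87--169.

\bibitem[H\"or07]{Hor07} A.~H\"oring, \emph{Uniruled varieties with split tangent bundle}, Math. Z. \textbf{256} (2007), 465--479.

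\bibitem[H\"or26]{Hor26} A.~H\"oring, \emph{Fano varieties with split tangent sheaf}, arXiv:2602.15427.

\bibitem[KMM87]{KMM87} Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MP13]{MP13} M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem[Sai76]{Sai76} K.~Saito, \emph{On a generalization of de Rham lemma}, Ann. Inst. Fourier \textbf{26} (1976), no.~2, 165--170.

\bibitem[Spi20]{Spi20} C.~Spicer, \emph{Higher-dimensional foliated Mori theory}, Compos. Math. \textbf{156} (2020), 1--38.

\bibitem[Zha06]{Zha06} Q.~Zhang, \emph{Rational connectedness of log $\mathbf{Q}$-Fano varieties}, J. Reine Angew. Math. \textbf{590} (2006), 131--142.

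\end{thebibliography}

\end{document}
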